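\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newenvironment{pf}[1][Proof]{\noindent{\it #1:}\ }{\hfill$\Box$\par\medskip}

\def\K{\mathbb K}
\def\Z{\mathbb Z}
\newcommand{\Uq}{U_q(\widehat{sl}_2)}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{\bf Tridiagonal pairs, opposite flags, and\\
the quantum affine algebra $\Uq$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\K$ be a field, and let $q\in\K$ be neither zero nor a root of
unity. Let $A,A^*$ be a tridiagonal pair on a $\K$-vector space $V$,
with eigenvalue sequences $aq^{2n-d}$ and $a^*q^{d-2n}$
$(0\le n\le d)$. Ito and Terwilliger proved that $A,A^*$ determine two
irreducible $\Uq$-module structures on $V$. We give a short,
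self-contained proof of their theorem, including its uniqueness
assertions. The defining relations of $\Uq$ are obtained by repeated
use of one lemma about three opposite flags, whose hypothesis
reproduces itself when the flags are permuted cyclically.
\end{abstract}

\section{The algebra $\Uq$}

We work over an arbitrary field $\K$, with a fixed $q\in\K$ that is
neither zero nor a root of unity. For elements $x,y$ of a $\K$-algebra
put
\[
\langle x,y\rangle=\frac{qxy-q^{-1}yx}{q-q^{-1}},\qquad
S(x,y)=x^3y-[3]_qx^2yx+[3]_qxyx^2-yx^3,
\]
where $[3]_q=q^2+1+q^{-2}$. We write
\[
x\to y\qquad\mbox{to mean}\qquad\langle x,y\rangle=1 .
\]
This is the {\it $q$-Weyl relation}, and $S(x,y)=0$ is the
{\it $q$-Serre relation}. The letters $i,j$ always stand for distinct
elements of $\{0,1\}$.

\begin{definition}\rm \cite[p.~262]{cp}
Let $\Uq$ be the associative $\K$-algebra with $1$ presented by
generators $e_i^\pm$, $K_i^{\pm1}$ and relations
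\begin{gather}
K_iK_i^{-1}=K_i^{-1}K_i=1,\qquad K_0K_1=K_1K_0,\label{c1}\\
K_ie_i^\pm K_i^{-1}=q^{\pm2}e_i^\pm,\qquad
K_ie_j^\pm K_i^{-1}=q^{\mp2}e_j^\pm,\label{c2}\\
[e_i^+,e_i^-]=\frac{K_i-K_i^{-1}}{q-q^{-1}},\qquad
[e_i^+,e_j^-]=0,\label{c3}\\
S(e_i^\pm,e_j^\pm)=0.\label{c4}
\end{gather}
\end{definition}

\section{The alternate generators of $\Uq$}

The theorem of Ito and Terwilliger is stated in terms of a second set
of generators, and we will use only these. For completeness we check
the change of variables.

\begin{theorem}\label{thm:pres} {\rm \cite[Theorem 2.1]{IT}}
Put $k_i^{\pm1}=K_i^{\pm1}$ and $y_i^\pm=K_i^{-1}+u_i^\pm$, where
\[
u_i^-=e_i^-,\qquad u_i^+=-q(q-q^{-1})^2K_i^{-1}e_i^+ .
\]
Then $\Uq$ is presented by the generators $y_i^\pm$, $k_i^{\pm1}$ and
the relations
\begin{gather}
k_ik_i^{-1}=k_i^{-1}k_i=1,\qquad k_0k_1\mbox{ is central},\label{a1}\\
y_i^+\to k_i\to y_i^-\to y_i^+,\label{a2}\\
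\langle y_i^+,y_j^-\rangle=k_0^{-1}k_1^{-1},\label{a3}\\
S(y_i^\pm,y_j^\pm)=0.\label{a4}
\end{gather}
\end{theorem}
\begin{pf}
The substitution is invertible, so we need only compare the relations.
We have $\langle y_i^+,k_i\rangle=1+\langle u_i^+,K_i\rangle$ and
$\langle k_i,y_i^-\rangle=1+\langle K_i,u_i^-\rangle$. Hence
(\ref{a1}) and the first two arrows of (\ref{a2}) are together
equivalent to (\ref{c1}), (\ref{c2}). Assume these relations. Then
\begin{align*}
\langle y_i^-,y_i^+\rangle&=K_i^{-2}+(q-q^{-1})K_i^{-1}[e_i^+,e_i^-],\\
\langle y_i^+,y_j^-\rangle&=K_0^{-1}K_1^{-1}
 -q^2(q-q^{-1})K_i^{-1}[e_i^+,e_j^-],
\end{align*}
so the third arrow and (\ref{a3}) are equivalent to (\ref{c3}).

Now fix a sign, omit it from the notation, and put $p=q^{\mp2}$. The
maps $D_t:z\mapsto y_iz-tzy_i$ commute, and
$S(y_i,z)=D_pD_1D_{p^{-1}}(z)$. Whenever $K_i^{-1}z=tzK_i^{-1}$ we have
$D_t(z)=u_iz-tzu_i$. Using this at each step we get
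$D_pD_1(K_j^{-1})=0$ and $D_pD_1D_{p^{-1}}(u_j)=S(u_i,u_j)$. Thus
$S(y_i,y_j)=S(u_i,u_j)$. Finally $u_i^-=e_i^-$ and
$S(u_i^+,u_j^+)=q^4(q-q^{-1})^8K_i^{-3}K_j^{-1}S(e_i^+,e_j^+)$, so
(\ref{a4}) is equivalent to (\ref{c4}).
\end{pf}

\section{Tridiagonal pairs}

From now on $V$ is a nonzero finite-dimensional vector space over $\K$.
Let $A,A^*\in\End(V)$. A listing $V_0,\ldots,V_d$ of the eigenspaces of
$A$ is called {\it standard} if
\[
A^*V_n\subseteq V_{n-1}+V_n+V_{n+1}\qquad(0\le n\le d),
\]
with $V_{-1}=V_{d+1}=0$. The corresponding ordering of the eigenvalues
is then called standard too. Exchanging $A$ and $A^*$ gives the same
notions for $A^*$. The reverse of a standard ordering is standard.

\begin{definition}\label{def:td}\rm \cite[Definition 1.1]{ITT}
The maps $A,A^*$ form a {\it tridiagonal pair} on $V$ if
\begin{enumerate}
\item[(i)] both are diagonalizable;
\item[(ii)] the eigenspaces of each admit a standard ordering;
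\item[(iii)] the only subspaces invariant under both are $0$ and $V$.
\end{enumerate}
\end{definition}

Tridiagonal pairs were introduced by Ito, Tanabe and Terwilliger
\cite{ITT} in the study of $P$- and $Q$-polynomial association schemes.
Ito and Terwilliger \cite{IT} connected one family of them with $\Uq$.
Benkart and Terwilliger \cite{BT} adapted that construction to modules
for the Borel subalgebra, and Funk-Neubauer \cite{FN1} obtained a
similar result for raising and lowering maps. The connection was later
recast in terms of the $q$-tetrahedron algebra
\cite[Theorem 10.4]{qtet}, and Hartwig \cite{H} proved its Lie algebra
analog.

\medskip
\noindent The result we prove is \cite[Theorem 3.3]{IT}, which is
stated there for algebraically closed $\K$.

\begin{theorem}\label{thm:main}
Let $A,A^*$ be a tridiagonal pair on $V$. Suppose that, for some
nonzero $a,a^*\in\K$, the sequences $aq^{2n-d}$ and $a^*q^{d-2n}$
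$(0\le n\le d)$ are standard orderings of the eigenvalues of $A$ and
$A^*$ respectively. Then the following hold.
\begin{enumerate}
\item[\rm (i)] Exactly one $\Uq$-module structure on $V$ has $ay_1^-$
acting as $A$ and $a^*y_0^-$ acting as $A^*$.
\item[\rm (ii)] Exactly one $\Uq$-module structure on $V$ has $ay_0^+$
acting as $A$ and $a^*y_1^+$ acting as $A^*$.
\item[\rm (iii)] Each of these two modules is irreducible.
\end{enumerate}
\end{theorem}

\noindent Sections 4--6 contain three lemmas. Existence and
irreducibility are proved in Section 7, and uniqueness in Section 8.

\begin{remark}\rm
The original proof \cite[Sections 4--14]{IT} starts from the split
decomposition theorem of \cite{ITT} and defines four maps $B,B^*,K,K^*$.
It tabulates their actions on six decompositions of $V$, and verifies
the $q$-Weyl relations in three groups. It gets the $q$-Serre relations
for $B,B^*$ by showing that these form a tridiagonal pair, which takes a
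second irreducibility argument. For uniqueness it determines the weight
spaces and the type of an irreducible $\Uq$-module.

Our maps are necessarily the same, but Lemma \ref{lem:rot} replaces the
tables, the separate verifications and the second tridiagonal pair.
Uniqueness follows because each generator is forced to preserve two
opposite flags; this needs neither weight theory nor Schur's lemma.
\end{remark}

\begin{remark}\rm
We borrow the following. Lemma \ref{lem:eig} is contained in
\cite[Lemmas 11.1--11.3]{qtet}, and the computation already occurs in
\cite{IT}. Lemma \ref{lem:opp} is the split decomposition
\cite[Theorem 4.6]{ITT}, and our proof of it condenses the original
one. The language of opposite flags and the notation $x_{rs}$ come from
\cite{qtet,H}. The closest precedent we know for Lemma \ref{lem:rot} is
\cite[Lemma 7.8]{H}. There the Lie algebra counterparts of the $q$-Weyl
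relations are proved in three cases, the later ones being deduced from
the earlier. In that setting $x_{sr}=-x_{rs}$ and the order of the three
flags is immaterial. Here $x_{sr}=x_{rs}^{-1}$, and we use cyclic
permutations only. Triples of maps like those in Lemma \ref{lem:rot} are
studied for their own sake in \cite{FN2}.
\end{remark}

\section{Eigenspaces and flags}

In this section we express the $q$-Weyl and $q$-Serre relations in
terms of eigenspaces, and attach a linear map to two opposite flags.

\medskip
\noindent Fix an integer $d\ge0$. For $n\in\Z$ put $\lambda_n=q^{d-2n}$.
These scalars are distinct, and $\lambda_n^{-1}=\lambda_{d-n}$. For
$X\in\End(V)$ put $V_n(X)=\ker(X-\lambda_nI)$. Call $X$
{\it admissible} if $V=V_0(X)+\cdots+V_d(X)$; in that case $V_n(X)=0$
for all other $n$.

\begin{lemma}\label{lem:eig}
Let $X,Y\in\End(V)$.
\begin{enumerate}
\item[\rm (i)] For admissible $X$, we have $X\to Y$ if and only if
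$(Y-\lambda_n^{-1}I)V_n(X)\subseteq V_{n+1}(X)$ for all $n$.
\item[\rm (ii)] For admissible $Y$, we have $X\to Y$ if and only if
$(X-\lambda_n^{-1}I)V_n(Y)\subseteq V_{n-1}(Y)$ for all $n$.
\item[\rm (iii)] For admissible $X$, we have $S(X,Y)=0$ if
$YV_n(X)\subseteq V_{n-1}(X)+V_n(X)+V_{n+1}(X)$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{pf}
Put $\Delta=qXY-q^{-1}YX-(q-q^{-1})I$. Expanding the right-hand sides
shows that
\begin{align*}
\Delta&=q(X-\lambda_{n+1}I)(Y-\lambda_n^{-1}I)&&\mbox{on }V_n(X),\\
\Delta&=-q^{-1}(Y-\lambda_{n-1}I)(X-\lambda_n^{-1}I)&&\mbox{on }V_n(Y),\\
S(X,Y)&=(X-\lambda_{n-1}I)(X-\lambda_nI)(X-\lambda_{n+1}I)Y
&&\mbox{on }V_n(X).
\end{align*}
These three lines give (i), (ii), (iii) respectively.
\end{pf}

\begin{definition}\label{def:flag}\rm
A {\it flag} is a sequence $F=(F_n)_{n\in\Z}$ of subspaces with
$F_n\subseteq F_{n+1}$, $F_{-1}=0$ and $F_d=V$. A map $X\in\End(V)$
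{\it preserves} $F$ if $XF_n\subseteq F_n$ for all $n$. It is
{\it Hessenberg on} $F$ if $XF_n\subseteq F_{n+1}$ for all $n$.

Flags $F,G$ are {\it opposite} if there is a direct sum
$V=U_0\oplus\cdots\oplus U_d$ such that
\[
F_n=\sum_{h\le n}U_h,\qquad G_n=\sum_{h\ge d-n}U_h\qquad(n\in\Z).
\]
Zero summands are allowed, and $U_h=0$ unless $0\le h\le d$. In this
situation
\begin{equation}\label{eq:cap}
F_n\cap G_{d-m}=\sum_{m\le h\le n}U_h ,
\end{equation}
so the flags determine $U_n=F_n\cap G_{d-n}$. We let $x_{FG}$ be the
map that acts on each $U_n$ as the scalar $\lambda_n$.
\end{definition}

\noindent Thus $x_{FG}$ is admissible, with
$V_n(x_{FG})=F_n\cap G_{d-n}$. Reversing the summands shows that $G,F$
are opposite and $x_{GF}=x_{FG}^{-1}$. The definition also gives
\begin{equation}\label{eq:low}
(x_{FG}-\lambda_nI)F_n\subseteq F_{n-1},\qquad
(x_{FG}-\lambda_n^{-1}I)G_n\subseteq G_{n-1}.
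\end{equation}

\section{Three opposite flags}

This section contains the main step of the proof.

\begin{lemma}\label{lem:rot}
Let $F,G,H$ be mutually opposite flags such that $x_{FG}$ is Hessenberg
on $H$. Then $x_{GH}$ is Hessenberg on $F$, $x_{HF}$ is Hessenberg on
$G$, and
\[
x_{FG}\to x_{GH}\to x_{HF}\to x_{FG}.
\]
\end{lemma}
\begin{pf}
By (\ref{eq:low}) and the hypothesis,
\[
(x_{FG}-\lambda_n^{-1}I)(G_n\cap H_{d-n})\subseteq G_{n-1}\cap H_{d-n+1}.
\]
The two intersections are $V_n(x_{GH})$ and $V_{n-1}(x_{GH})$, so
$x_{FG}\to x_{GH}$ by Lemma \ref{lem:eig}(ii). Now Lemma
\ref{lem:eig}(i) shows that $x_{GH}$ sends $V_h(x_{FG})$ into
$V_h(x_{FG})+V_{h+1}(x_{FG})$. Summing over $h\le n$ gives
$x_{GH}F_n\subseteq F_{n+1}$.

Therefore the triple $G,H,F$ again satisfies the hypothesis. Apply the
same argument to it, and then to $H,F,G$.
\end{pf}

\section{The four flags of a tridiagonal pair}

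In this section we produce the flags to which Lemma \ref{lem:rot} will
be applied. The following notation stays in force to the end of the
paper.

\begin{definition}\label{def:setup}\rm
Let $A,A^*$ and $d$ be as in Theorem \ref{thm:main}. After dividing $A$
by $a$ and $A^*$ by $a^*$, we assume $a=a^*=1$. Define flags
$[0],[1],[2],[3]$ by
\begin{align*}
[0]_n&=\sum_{h\le n}V_h(A),&[1]_n&=\sum_{h\ge d-n}V_h(A),\\
{}[2]_n&=\sum_{h\le n}V_h(A^*),&[3]_n&=\sum_{h\ge d-n}V_h(A^*).
\end{align*}
When $[r],[s]$ are opposite we abbreviate $x_{[r][s]}$ to $x_{rs}$.
\end{definition}

\noindent By construction $[0],[1]$ are opposite with $x_{01}=A$, and
$[2],[3]$ are opposite with $x_{23}=A^*$. Since the given orderings are
standard,
\begin{equation}\label{eq:hess}
x_{01}\mbox{ is Hessenberg on $[2]$ and $[3]$},\qquad
x_{23}\mbox{ is Hessenberg on $[0]$ and $[1]$}.
\end{equation}

\begin{lemma}\label{lem:opp}
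The flags $[0],[1],[2],[3]$ are mutually opposite.
\end{lemma}
\begin{pf}
Let $F$ be $[0]$ or $[1]$, and let $G$ be $[2]$ or $[3]$. By
(\ref{eq:low}) and (\ref{eq:hess}) there are scalars $\alpha_m,\beta_n$
such that
\begin{align*}
(A-\alpha_mI)(F_m\cap G_n)&\subseteq F_{m-1}\cap G_{n+1},\\
(A^*-\beta_nI)(F_m\cap G_n)&\subseteq F_{m+1}\cap G_{n-1}.
\end{align*}
So each space $W_t=\sum_{m+n=t}F_m\cap G_n$ is invariant under $A$ and
$A^*$, and hence is $0$ or $V$. From $W_{d-1}\subseteq F_{d-1}\ne V$ we
get $W_{d-1}=0$. From $W_d\supseteq F_0\ne0$ we get $W_d=V$. Put
$U_h=F_h\cap G_{d-h}$. For every $n$,
\[
\sum_{h\le n}U_h\subseteq F_n,\qquad\sum_{h>n}U_h\subseteq G_{d-n-1}.
\]
The two left-hand sides together span $W_d=V$, while the intersection
of the two right-hand sides lies in $W_{d-1}=0$. Hence both inclusions
are equalities. As $n$ is arbitrary, the sum of the $U_h$ is direct.
Thus $F,G$ are opposite.
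\end{pf}

\section{The two module structures}

In this section we construct the modules of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:rel}
In the notation of Definition \ref{def:setup},
\begin{align}
&x_{01}\to x_{12}\to x_{20}\to x_{01},&
&x_{23}\to x_{30}\to x_{02}\to x_{23},\label{r1}\\
&x_{01}\to x_{13}\to x_{30}\to x_{01},&
&x_{23}\to x_{31}\to x_{12}\to x_{23},\label{r2}\\
&S(x_{01},x_{23})=S(x_{23},x_{01})=0,&
&S(x_{12},x_{30})=S(x_{30},x_{12})=0.\label{r3}
\end{align}
\end{theorem}
\begin{pf}
By (\ref{eq:hess}) and Lemma \ref{lem:opp}, we may apply Lemma
\ref{lem:rot} to the triples of flags numbered
\[
(0,1,2),\qquad(2,3,0),\qquad(0,1,3),\qquad(2,3,1).
\]
This gives (\ref{r1}) and (\ref{r2}). It also shows that $x_{12}$ is
Hessenberg on $[0]$ and $[3]$, and that $x_{30}$ is Hessenberg on $[1]$
and $[2]$. By this and (\ref{eq:hess}), each expression in (\ref{r3})
has the form $S(x_{FG},Y)$ with $Y$ Hessenberg on both $F$ and $G$. For
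$U_n=F_n\cap G_{d-n}$, line (\ref{eq:cap}) then gives
\[
YU_n\subseteq F_{n+1}\cap G_{d-n+1}=U_{n-1}+U_n+U_{n+1}.
\]
So $S(x_{FG},Y)=0$ by Lemma \ref{lem:eig}(iii).
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main} (existence and irreducibility)]
Let the generators act on $V$ by either row of the table
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
 &y_0^+&y_1^+&y_0^-&y_1^-&k_0&k_1\\ \hline
\mbox{(i)}&x_{30}&x_{12}&x_{23}&x_{01}&x_{02}&x_{20}\\
\mbox{(ii)}&x_{01}&x_{23}&x_{30}&x_{12}&x_{13}&x_{31}
\end{array}
\end{equation}
and let $k_i^{-1}$ act as the inverse of $k_i$. In both rows $k_0k_1$
acts as $I$. So (\ref{a1}) holds, and (\ref{a3}) becomes
$y_i^+\to y_j^-$. For row (i), the relations (\ref{a2}) are (\ref{r1}),
and the relations (\ref{a3}) are the last arrows of the two cycles in
(\ref{r2}). For row (ii) the same is true with (\ref{r1}) and (\ref{r2})
exchanged. For both rows, (\ref{a4}) is (\ref{r3}).

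Hence each row defines a $\Uq$-module. Since $x_{01}=A$ and
$x_{23}=A^*$, these modules meet the requirements of Theorem
\ref{thm:main}(i), (ii) respectively. A submodule of either is invariant
under $A$ and $A^*$, so it is $0$ or $V$.
\end{pf}

\section{Uniqueness}

In this section we show that the table (\ref{eq:table}) is forced.

\begin{lemma}\label{lem:rec}
Let $F,G,H$ be mutually opposite flags, and let $X\in\End(V)$.
\begin{enumerate}
\item[\rm (i)] If $X\to x_{GH}$ then $X$ preserves $G$. If in addition
$X$ preserves $F$, then $X=x_{FG}$.
\item[\rm (ii)] If $x_{FG}\to X$ then $X$ preserves $G$. If in addition
$X$ preserves $H$, then $X=x_{GH}$.
\end{enumerate}
\end{lemma}
\begin{pf}
(i) Lemma \ref{lem:eig}(ii) gives
$(X-\lambda_{d-n}I)G_n\subseteq G_{n-1}$, so $X$ preserves $G$. If $X$
also preserves $F$, then $X-\lambda_{d-n}I$ sends $F_{d-n}\cap G_n$ into
$F_{d-n}\cap G_{n-1}=0$. Thus $X=x_{FG}$.

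\noindent (ii) Lemma \ref{lem:eig}(i) gives
$(X-\lambda_nI)G_n\subseteq G_{n-1}$, so $X$ preserves $G$. If $X$ also
preserves $H$, then $X-\lambda_nI$ sends $G_n\cap H_{d-n}$ into
$G_{n-1}\cap H_{d-n}=0$. Thus $X=x_{GH}$.
\end{pf}

\noindent Combining the two parts, we see that
\begin{equation}\label{eq:mid}
x_{01}\to X\to x_{23}\ \mbox{ forces }\ X=x_{12},\qquad
x_{23}\to X\to x_{01}\ \mbox{ forces }\ X=x_{30}.
\end{equation}

\begin{pf}[Proof of Theorem \ref{thm:main} (uniqueness)]
Take any module structure as in (i) or (ii), and identify the generators
with their actions. The central element $k_0k_1$ commutes with $A$ and
$A^*$, so it preserves all four flags. The invertible maps preserving a
given flag form a group, because $V$ has finite dimension. Hence any of
the four flags that is preserved by one of $k_0,k_1$ is preserved by
both.

In case (i), line (\ref{a2}) gives $k_0\to x_{23}$ and $k_1\to x_{01}$.
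By Lemma \ref{lem:rec}(i), $k_0$ preserves $[2]$ and $k_1$ preserves
$[0]$. So each preserves both flags, and the same lemma gives
$k_0=x_{02}$ and $k_1=x_{20}$. Now $k_0k_1=I$, so (\ref{a2}) and
(\ref{a3}) give $x_{01}\to y_1^+\to x_{23}$ and
$x_{23}\to y_0^+\to x_{01}$. By (\ref{eq:mid}), $y_1^+=x_{12}$ and
$y_0^+=x_{30}$.

In case (ii), line (\ref{a2}) gives $x_{01}\to k_0$ and $x_{23}\to k_1$.
By Lemma \ref{lem:rec}(ii), $k_0$ preserves $[1]$ and $k_1$ preserves
$[3]$. So each preserves both flags, whence $k_0=x_{13}$ and
$k_1=x_{31}$. Again $k_0k_1=I$, so $x_{01}\to y_1^-\to x_{23}$ and
$x_{23}\to y_0^-\to x_{01}$. By (\ref{eq:mid}), $y_1^-=x_{12}$ and
$y_0^-=x_{30}$.

In each case the generators act as in (\ref{eq:table}).
\end{pf}

\section{Comments}

We close with three remarks on the proof.

\begin{remark}\rm
The maps $B,B^*,K,K^*$ of \cite[Section 6]{IT}, taken with $b=b^*=1$,
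are $x_{12},x_{30},x_{02},x_{13}$ respectively. The twelve arrows in
(\ref{r1}), (\ref{r2}) are the twelve equations of
\cite[Theorems 7.1, 10.1, 10.2]{IT}.
\end{remark}

\begin{remark}\rm
The $q$-tetrahedron algebra \cite[Definition 6.1]{qtet} has eight
generators, named like the entries of (\ref{eq:table}). Its defining
relations are (\ref{r1})--(\ref{r3}), together with
$x_{20}=x_{02}^{-1}$ and $x_{31}=x_{13}^{-1}$. So Theorem \ref{thm:rel}
gives an action of that algebra on $V$ with $x_{01}=A$ and $x_{23}=A^*$.
Any such action yields two $\Uq$-module structures through
(\ref{eq:table}), so it is unique by Section 8. This recovers
\cite[Theorem 10.4]{qtet} in its formulation for tridiagonal pairs.
\end{remark}

\begin{remark}\rm
Condition (iii) of Definition \ref{def:td} was used only for Lemma
\ref{lem:opp} and for the irreducibility of the two modules. Parts (i)
and (ii) of Theorem \ref{thm:main} therefore remain true if that
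condition is replaced by the assumption that the four flags are
mutually opposite.
\end{remark}

\end{document}
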